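\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{fac}[theo]{Fact}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\ }

\begin{document}

\title{The accumulating surfaces on the discriminantal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double covering of $\bP^4$ parametrizes the cubic surfaces in pentahedral normal form whose 27~lines have Galois group inside the simple group of order $25\,920$. Elsenhans and Jahnel found ten quadric surfaces over which it splits and proved their uniqueness under tangency hypotheses. We remove these hypotheses. We also construct fifteen further accumulating surfaces, which are projected Veronese surfaces with order $B^{3/2}$ rational points of height at most~$B$. Away from the ramification locus and the hyperplanes $x_i=x_k$, these 25~surfaces account for all accumulating subvarieties of dimension at most two.
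\end{abstract}

\maketitle

\section{Introduction}

\begin{ttt}
For $x_0,\ldots,x_4\in\bbQ^*$, consider the cubic surface $\sum X_i^3/x_i=\sum X_i=0$. It is smooth exactly when the octic form
$$\Delta'(x_0,\ldots,x_4):=\prod\big(\sqrt{x_0}\pm\sqrt{x_1}\pm\sqrt{x_2}\pm\sqrt{x_3}\pm\sqrt{x_4}\big)$$
does not vanish. In that case, the Galois group of its 27~lines lies in the index two subgroup of $W(E_6)$ if and only if $-3\Delta'$ is a square \cite[Theorem~2.12 and Corollary~4.4]{EJ}. T.~Saito~\cite{Sa} extended this criterion to all smooth hypersurfaces of even dimension.

One is thus led to the {\em discriminantal covering} $\pi\colon O\to\bP^4_\bbQ$ with equation $w^2=-3\Delta'$. Let $O^\circ$ be the open subset where $w\neq0$ and the $x_i$ are pairwise distinct. Only such points can yield the full index two subgroup \cite[3.4]{EJ}.
\end{ttt}

\begin{ttt}
Manin's conjecture predicts $B^{1+o(1)}$ rational points of height at most $B$ on a small open subset of~$O$ \cite[Section~5.2]{EJ}. A.-S.~Elsenhans and J.~Jahnel discovered that $\pi$ splits over the quadric surface
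$$Q\colon\quad x_0+x_1+x_2=3(x_3+x_4),\quad x_0^2+x_1^2+x_2^2-x_0x_1-x_0x_2-x_1x_2=9x_3x_4,$$
which has order $B^2$ points \cite[Proposition~5.3.1]{EJ}. Its images under permutations of the coordinates are called its {\em copies}. There are ten of them.

By \cite[Theorem~6.2]{EJ}, these are the only smooth quadric surfaces over which $\pi$ splits, provided one assumes two things. The quadric has to touch all five coordinate hyperplanes, and each point of contact has to be of the form $(0:r:r:s:s)$, up to permutation. We know of no later improvement.
\end{ttt}

\begin{ttt}
In this article, we show that neither assumption is needed, and that smoothness is not needed either (Theorem~\ref{quadrics}).

It is then natural to ask whether the copies of $Q$ give all the accumulating subvarieties meeting~$O^\circ$. They do not. The covering also splits over the quartic surface
$$V\colon\quad\lambda(x_0,x_1,x_2)=-3(x_3-x_4)^2,\qquad\lambda(x_0,x_3,x_4)=-3(x_1-x_2)^2,$$
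where $\lambda(a,b,c):=a^2+b^2+c^2-2ab-2ac-2bc$. This surface has order $B^{3/2}$ rational points (Proposition~\ref{new}).

Our main result, Theorem~\ref{main}, says that the list is now complete in dimensions one and two. {\em No accumulating curve meets $O^\circ$, and the accumulating surfaces meeting $O^\circ$ are exactly those lying over the ten copies of $Q$ and the fifteen copies of~$V$.} Here, accumulating means that the rational points are dense and the Fujita invariant exceeds one. We do not decide whether an accumulating threefold meets~$O^\circ$.
\end{ttt}

\begin{ttt}
The proof works over~$\bbR$ and uses no computer. A standard adjunction argument reduces the problem to parametrizations by a sphere or by a Veronese surface. On these, each $x_i$ factors into two conjugate linear forms. Certain intersection points of the resulting lines force the surface to meet the singular locus of $O$ along curves. There is little room for such curves, and this determines the surface.
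\end{ttt}

\section{The octic and a new accumulating surface}

\begin{ttt}
The analogues of $\Delta'$ in three and four variables are the symmetric forms
\begin{align*}
\lambda(y_1,y_2,y_3)&=\textstyle\prod(\sqrt{y_1}\pm\sqrt{y_2}\pm\sqrt{y_3})=(y_1-y_2-y_3)^2-4y_2y_3,\\
D(y_1,\ldots,y_4)&=\textstyle\prod(\sqrt{y_1}\pm\cdots\pm\sqrt{y_4})=\Lambda^2-64y_1y_2y_3y_4,
\end{align*}
where $\Lambda(y_1,\ldots,y_4):=(y_1+y_2-y_3-y_4)^2-4y_1y_2-4y_3y_4$ is symmetric, too. Grouping the sixteen factors of $\Delta'$ gives
\begin{align}
\Delta'&=\textstyle\prod_\gamma\lambda(\gamma^2,x_0,x_1),&\gamma&=\sqrt{x_2}\pm\sqrt{x_3}\pm\sqrt{x_4},\label{gam}\\
\Delta'&=D(x_0,x_1,x_2,s_+)\,D(x_0,x_1,x_2,s_-),&s_\pm&=(\sqrt{x_3}\pm\sqrt{x_4})^2.\label{spm}
\end{align}
Write $D_i$ for $D$ evaluated at the four coordinates other than~$x_i$. On $x_i=0$, we have $\Delta'=D_i^2$. Similarly, $D(0,y_1,y_2,y_3)=\lambda(y_1,y_2,y_3)^2$.

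Whenever five indices $i,k,j,l,m$ occur together, they are distinct. Two factors of $\Delta'$ vanish along the quadric cone
$$S_{ik}\colon\quad x_i=x_k,\quad\lambda(x_j,x_l,x_m)=0.$$
These ten cones form the singular locus of~$O$ \cite[Proposition~5.2.2]{EJ}. We say that $\pi$ {\em splits\/} over a subvariety if $-3\Delta'$ is a non-zero square on it.
\end{ttt}

\begin{propo}\label{new}
Put $q(X,Y):=X^2-XY+Y^2$ and $q'(X,Y):=X^2+XY+Y^2$. Then
$$\varphi(X:Y:Z):=\big(Z^2:q(X,Y):q(X-Z,Y-Z):q'(X-Z,Y):q'(X,Y-Z)\big)$$
is a birational morphism from $\bP^2$ to $V$, and
\begin{equation}\label{square}
-3\Delta'\circ\varphi=\big(192\,XYZ^2(X-Z)(Y-Z)(X-Y)(X+Y-Z)\big)^2.
\end{equation}
In particular, $\pi$ splits over~$V$. Every non-empty open subset of $V$ has $\asymp B^{3/2}$ rational points of height at most~$B$.
\end{propo}

\begin{proof}
The five forms have no common zero. Since
$$x_1-x_2=Z(X+Y-Z),\qquad x_3-x_4=Z(Y-X),$$
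the morphism $\varphi$ is birational onto its image, which therefore has degree four. Substitution shows that the image satisfies the two equations of~$V$. Hence it equals~$V$.

The following six lines are mapped into the cones indicated. The last row gives square roots of the three remaining coordinates.
$$
{\arraycolsep2.5pt\small
\begin{array}{c|c|c|c|c|c}
X=0&Y=0&X=Z&Y=Z&X=Y&X+Y=Z\\\hline
S_{23}&S_{24}&S_{14}&S_{13}&S_{34}&S_{12}\\
Z,Y,Y-Z&Z,X,X-Z&Z,Y-Z,Y&Z,X-Z,X&Z,X,X-Z&Z,Y,X
\end{array}}
$$
So $\Delta'\circ\varphi$ vanishes at least twice on each of them. On $Z=0$, the four factors $\sqrt{x_0}\pm(\sqrt{x_1}-\sqrt{x_2})\pm(\sqrt{x_3}-\sqrt{x_4})$ vanish. This accounts for the full degree~$16$ and proves (\ref{square}) up to a constant. At $(X,Y,Z)=(1,3,2)$, the coordinates are $(4,7,3,7,3)$, and (\ref{spm}) gives
$$-3\Delta'=-3D(4,3,3,28)\,\lambda(4,3,3)^2=3\cdot27648\cdot32^2=(192\cdot48)^2,$$
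as required.

Finally, the height of $\varphi(P)$ is comparable to the square of the height of~$P$. A non-empty open subset of $\bP^2$ has $\asymp B^{3/2}$ rational points of height at most~$B^{1/2}$.
\end{proof}

\begin{rems}
i) The only coordinate hyperplane meeting $V$ in a line is $x_0=0$, and this line is $(0:r:r:s:s)$. Hence the stabilizer of $V$ in $S_5$ is the evident group of order eight, and $V$ has fifteen copies.

ii) The four smallest solutions are listed in \cite[5.1.2]{EJ}. Two of them lie on copies of~$Q$. Up to order, the other two are $\varphi(2:3:1)=(1:7:3:13:12)$ and $\varphi(-1:1:3)=(9:3:12:13:7)$.
\end{rems}

\section{Real parametrizations}

\begin{lem}\label{norm}
Let $M$ be a normal, geometrically integral, projective variety over~$\bbR$. Let $x_0,\ldots,x_4$ be sections of a line bundle without a common zero, such that $-\Delta'(x)$ is a non-zero square. Then no $x_i$ is zero, and the quotients $x_i/x_k$ are non-negative on $M(\bbR)$. Moreover, each $x_i$ vanishes to even order along every prime divisor of $M_\bbC$ that is stable under conjugation.
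\end{lem}

\begin{proof}
Since $-1$ is not a square in $\bbR(M)$ and $\Delta'=D_i^2$ on $x_i=0$, no $x_i$ is zero. By (\ref{spm}) and symmetry, $\Delta'=F^2-x_ix_kG^2$ for rational polynomials $F$ and~$G$. As $-\Delta'$ is a non-zero square, $G\neq0$ on $M$ and $x_i/x_k$ is a sum of two squares in $\bbR(M)$. The real function field of a stable divisor does not contain $\sqrt{-1}$, so a sum of two squares has even order along it. Now choose $x_k$ not vanishing on the divisor.
\end{proof}

\begin{rem}\label{lines}
This is a function field version of the two constraints in \cite[Proposition~3.3]{EJ}. It shows that the $x_i$ cannot be linear forms on $\bP^1_\bbR$ or $\bP^2_\bbR$.
\end{rem}

\begin{ttt}\label{setting}
{\bf The setting.} From now on, $M$ and the $x_i$ are as in Lemma~\ref{norm}, the $x_i$ are pairwise distinct, and one of the following holds.
\begin{itemize}
\item $M$ is a smooth quadric surface, and the $x_i$ are sections of $\calO(1)$.
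\item $M=\bP^2_\bbR$, and the $x_i$ are quadratic forms.
\end{itemize}
The morphism $M\to\bP^4$ is then finite. By the lemma, each $x_i$ cuts out two conjugate lines. On a quadric, they belong to opposite rulings and meet in a real point. So the quadric is a sphere, which we identify with the Riemann sphere. In both cases, after a common change of sign, $x_i=\ell_i\overline\ell_i$ for complex linear forms~$\ell_i$.

Write $\Delta'(x)=W^2$, so that $\overline W=-W$. On each line in $x_i=0$, we have $W=\pm D_i$. We may therefore name the two lines $U_i$ and $\Ub_i$ in such a way that
$$W=D_i\ \text{ on }U_i,\qquad W=-D_i\ \text{ on }\Ub_i.$$
If $U_i\neq\Ub_i$, we say that $x_i$ has {\em rank two\/} and denote its real zero by~$p_i$. Otherwise, $M=\bP^2$ and $x_i$ is a {\em double line}.
\end{ttt}

\begin{defi}
For $i\neq k$, let $\Gamma_{ik}$ be the union of all curves in $M_\bbC$ that are mapped into~$S_{ik}$. A {\em crossing point\/} of the pair $\{i,k\}$ is a point of $U_i\cap\Ub_k$ or of $\Ub_i\cap U_k$. A {\em vertex\/} is a point at which three coordinates vanish and the other two are equal.
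\end{defi}

\begin{fac}\label{easy}
{\rm a)} $\Gamma_{ik}$ is stable under conjugation, consists of components of the conic $x_i=x_k$, and lies in $W=0$. On each component, $x_jx_l$, $x_jx_m$, and $x_lx_m$ are squares.

{\rm b)} At a crossing point of $\{i,k\}$, one has $\lambda(x_j,x_l,x_m)=0$. If a third coordinate vanishes there, the point is a vertex. A real common zero of $x_i$ and $x_k$ is a crossing point.

{\rm c)} If three pairwise non-proportional forms $x_i,x_k,x_j$ of rank two are linearly dependent, then $p_i=p_k=p_j$.
\end{fac}

\begin{proof}
For a), note that $\lambda=0$ means $4x_lx_m=(x_j-x_l-x_m)^2$. At a crossing point, $W$ equals both $\lambda(x_j,x_l,x_m)^2$ and its negative, which gives~b). In c), one of the three semi-definite forms is a positive combination of the other two.
\end{proof}

\begin{ttt}\label{local}
{\bf Local equations.} We work with convergent power series at a point $P$, after dividing by a coordinate that does not vanish there.

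i) Suppose $x_0$, $x_1$, and $\lambda(x_2,x_3,x_4)$ vanish at $P$, and $P$ is not a vertex. Then $x_2x_3x_4\neq0$ at $P$, and exactly one $\gamma$ in (\ref{gam}) vanishes. Call it~$T$. Let $\varepsilon$ be the square root of the product of the other three factors in (\ref{gam}) with $\varepsilon(P)=\prod_{\gamma\neq T}\gamma(P)^2$. Put $W':=W/\varepsilon$ and $A:=T^2-x_0-x_1$. Then
\begin{equation}\label{loc1}
(A-W')(A+W')=4x_0x_1.
\end{equation}
On $x_0=0$, we have $D_0=\prod(\gamma^2-x_1)=\varepsilon A$, and similarly on $x_1=0$. Hence the first factor vanishes on $U_0$ and $U_1$, the second on $\Ub_0$ and~$\Ub_1$.

ii) Suppose $P$ is a vertex with $x_0=x_1=x_2=0$. Choose the roots so that $t:=\sqrt{x_3}-\sqrt{x_4}$ vanishes at~$P$. Let $\varepsilon$ be the square root of $D(x_0,x_1,x_2,s_+)$ with $\varepsilon(P)=s_+(P)^2$. Put $W':=W/\varepsilon$ and $\Lambda:=\Lambda(x_0,x_1,x_2,t^2)$. By (\ref{spm}),
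\begin{equation}\label{loc2}
(\Lambda-W')(\Lambda+W')=64x_0x_1x_2t^2.
\end{equation}
On $x_0=0$, we have $D_0=\lambda(x_1,x_2,s_+)\lambda(x_1,x_2,t^2)=\varepsilon\Lambda$. Hence, for $i\leq2$, the first factor vanishes on $U_i$ and the second on~$\Ub_i$. If $x_0,x_1,x_2$ have simple zeros at $P$, with differentials not all proportional, then $\Lambda$ has order two and leading form $\lambda(dx_0,dx_1,dx_2)$.
\end{ttt}

\begin{lem}\label{cross}
Let $x_0$ and $x_1$ be non-proportional, and let $P$ be a common zero that is not a vertex. Then $P\in\Gamma_{01}$ if and only if $P$ is a crossing point of $\{0,1\}$.
\end{lem}

\begin{proof}
Either condition puts us in the situation of \ref{local}.i). By (\ref{loc1}), there are local equations $u_i$ of $U_i$ and $v_i$ of $\Ub_i$ such that $x_i=u_iv_i$, $A-W'=2u_0u_1$, and $A+W'=2v_0v_1$. Consequently,
$$T^2=A+x_0+x_1=(u_0+v_1)(v_0+u_1).$$
If $P$ is not a crossing point, then both factors are units, contrary to $T(P)=0$.

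Conversely, let $P\in U_0\cap\Ub_1$. These lines are transversal, so $u_0+v_1$ has order one. It therefore divides both $T$ and $v_0+u_1$. On the branch it defines, $T=0$ and $x_0=u_0v_0=u_1v_1=x_1$. This branch belongs to~$\Gamma_{01}$.
\end{proof}

\begin{defi}
Let $M=\bP^2$. A non-real vertex $P\in U_0\cap U_1\cap\Ub_2$ is called {\em special\/} if $\Gamma_{01}$ is a smooth conic tangent to $\Ub_2$ at $P$, and $P\in\Gamma_{34}$. We then call $\overline P$ special as well and give both the {\em symbol\/} $(01;2)$. The same applies after permuting the indices.
\end{defi}

\begin{lem}\label{vertex}
Let $M=\bP^2$, and let $x_0,x_1,x_2$ be pairwise non-proportional of rank two. Suppose they vanish at a non-real vertex $P\in U_0\cap U_1$.

{\rm a)} If $P\in\Ub_2$, then $P$ is special or lies on both $\Gamma_{02}$ and $\Gamma_{12}$.

{\rm b)} If $\Gamma_{01}$ is a smooth conic, then $P$ is special.
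\end{lem}

\begin{proof}
a) By (\ref{loc2}), we may write $\Lambda-W'=8x_0x_1u$ and $\Lambda+W'=8x_2v$ with $uv=t^2$. Thus $\Lambda=4x_0x_1u+4x_2v$, and
$$(x_0+x_2-x_1-t^2)^2=\Lambda+4x_0x_2+4x_1t^2=4(x_0+v)(x_2+x_1u).$$
If one factor on the right has order one, it divides the other. On the branch it defines, $x_0+x_2=x_1+t^2$ and $x_0x_2=x_1t^2$. So either $x_0=x_1$ and $x_2=t^2$, or $x_2=x_1$ and $x_0=t^2$. The branch belongs to $\Gamma_{01}$ or to $\Gamma_{12}$, respectively.

\step{First case.} $u(P)\neq0$.

Then $v$ has order at least two, and $x_0+v$ defines a branch tangent to~$U_0$. On it, $x_0\neq x_1$, so it belongs to~$\Gamma_{12}$. By symmetry, $P\in\Gamma_{02}$ as well.

\step{Second case.} $u(P)=0$.

Then $x_2+x_1u$ defines a branch tangent to~$\Ub_2$. On it, $x_2\neq x_1$, so it belongs to~$\Gamma_{01}$. If the conic $x_0=x_1$ were singular, it would contain $\Ub_2$, and $x_0-x_1$ would be a multiple of~$x_2$. Fact~\ref{easy}.c) would give $p_0=p_2$ and hence $U_0=\Ub_2$, which is excluded.

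Since $\Lambda$ has order two, $v$ has order one. So $v$ divides $t$ and~$u$. On $v=0$, we get $t=\Lambda=0$. That is, $x_3=x_4$ and $\lambda(x_0,x_1,x_2)=0$. Thus $P\in\Gamma_{34}$, and $P$ is special.

\medskip\noindent
b) On the conic $\Gamma_{01}$ near $P$, we have $x_0=x_1$, $x_2=t^2$, and $W'=0$. Hence $\Lambda-W'=-8x_0x_2$ on it. This is not divisible by $x_0x_1x_2$, so $P\notin U_2$ and a) applies. On the conic, $x_0$ has order one and $u=-t^2/x_0$. We are therefore in the second case.
\end{proof}

\section{Quadric surfaces}

\begin{propo}\label{sphere}
In the setting of \ref{setting}, let $M$ be a quadric. Then its image in $\bP^4$ is a copy of~$Q$.
\end{propo}

\begin{proof}
{\em First step.} No three coordinates are proportional.

Suppose $x_2,x_3,x_4$ are multiples of one form~$x$. Then $(x:x_0:x_1)$ is a double covering $M\to\bP^2$, branched along one conic. In (\ref{gam}), we have $\gamma^2=c_\gamma x$ for four distinct constants $c_\gamma$, because $x_2,x_3,x_4$ are distinct. Hence at least three factors define distinct smooth conics in~$\bP^2$. One of them is not the branch conic and has reduced preimage. So $\Delta'$ is not a square on~$M$.

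\step{Second step.} No two coordinates are proportional.

Suppose $x_0=cx_1$ and put $c_\pm:=(1\pm\sqrt c)^2>0$. By the first step, the real crossing point $p_0=p_1$ is not a vertex. Near it, \ref{local}.i) gives
$$\Delta'=\varepsilon^2(T^2-c_+x_1)(T^2-c_-x_1)$$
with $\varepsilon$ and $T$ real. Approach $p_1$ in a real direction on which $dT$ vanishes. Then $T^2=o(x_1)$, so $\Delta'>0$. But $-\Delta'$ is a square.

\step{Third step.} The five points.

The $p_i$ are now distinct. Each point of $M_\bbC$ lies on only two lines, so there are no vertices. Three of the $U_i$ belong to the same ruling, say $U_2$, $U_3$, and~$U_4$. Any two of these indices have a crossing point. By Lemma~\ref{cross}, $\Gamma_{23}$ is the whole circle $x_2=x_3$, and likewise for $\Gamma_{24}$ and~$\Gamma_{34}$.

The restriction of $x_j$ to a circle is a square if $p_j$ lies on the circle. Otherwise, it has two simple zeros, and these determine $p_j$ up to inversion in the circle. As $p_0,p_1,p_4$ are distinct, Fact~\ref{easy}.a) forces all three to lie on~$\Gamma_{23}$.

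Choose a coordinate $z$ with $x_0=|z|^2$ and $x_1=1$, and write $x_k=\kappa_k|z-p_k|^2$ for $k\geq2$. Evaluating $\lambda(x_0,x_1,x_4)=0$ at $\infty$ and at $p_4$ gives $\kappa_4=1$ and $|p_4|=1$. The same holds for the indices $2$ and~$3$. Since $x_2=x_3$ at $p_4$, and similarly at $p_2$ and $p_3$, the triangle $p_2p_3p_4$ is equilateral. After a rotation, with $\zeta$ a primitive third root of unity,
$$(x_0:\ldots:x_4)=\big(|z|^2:1:|z-1|^2:|z-\zeta|^2:|z-\zeta^2|^2\big).$$
These forms satisfy $x_2+x_3+x_4=3(x_0+x_1)$ and $x_2^2+x_3^2+x_4^2-x_2x_3-x_2x_4-x_3x_4=9x_0x_1$.
\end{proof}

\begin{theo}\label{quadrics}
Let $S\subset\bP^4_\bbQ$ be a geometrically integral quadric surface over which $\pi$ splits. Then $S$ is a copy of~$Q$.
\end{theo}

\begin{proof}
If $S$ is a cone, some $x_i$ does not vanish at its apex and cuts out a smooth conic. This contradicts Lemma~\ref{norm}. So $S$ is smooth and, as in \ref{setting}, $S_\bbR$ is a sphere on which the $x_i$ are Hermitian forms of rank one. By Proposition~\ref{sphere}, it remains to exclude that $S$ lies in a hyperplane such as $x_0=x_1$.

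In that case, $(y_1,\ldots,y_4):=(4x_0,x_2,x_3,x_4)$ are linearly independent on~$S$. By (\ref{spm}), $D(y)=-w_1^2$ for a real form~$w_1$. Hence $\Lambda^2+w_1^2=64y_1y_2y_3y_4$. Unique factorization on $\bP^1\times\bP^1$ gives
$$\Lambda+\sqrt{-1}\,w_1=8m_1m_2m_3m_4,\qquad m_j\overline m_j=y_j.$$
We may renumber so that $m_1,m_3$ have bidegree $(1,0)$ and $m_2,m_4$ have bidegree $(0,1)$. Put $g:=m_1m_2+\overline m_3\overline m_4$ and $h:=y_1+y_2-y_3-y_4$. Then
$$h^2=\Lambda+4y_1y_2+4y_3y_4=4g\overline g.$$
Both $g$ and $h$ have bidegree $(1,1)$, so they are proportional. On the conic $h=0$, we thus have $y_1y_2=y_3y_4$, and therefore $(y_1-y_3)(y_1-y_4)=0$. So this conic contains a real line, which is impossible on a sphere.
\end{proof}

\section{Veronese surfaces}

\begin{propo}\label{veronese}
In the setting of \ref{setting}, let $M=\bP^2$. Then, after a permutation of the $x_i$ and a real linear change of coordinates, the morphism $M\to\bP^4$ is~$\varphi$.
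\end{propo}

\noindent
This follows from Lemmas~\ref{with} and~\ref{without} below.

\begin{ttt}
{\bf Double lines.} Suppose $x_0=Z^2$. On the line $Z=0$, we have $D_0=0$. So the restrictions $q_k$ of $x_1,\ldots,x_4$ satisfy a relation $\sum\pm\sqrt{q_k}=0$. Square roots from different square classes are linearly independent, so the relation holds for each class separately. The $q_k$ are semi-definite and have no common zero. Up to permutation, this leaves two types.
\begin{itemize}
\item[($\alpha$)] $q_k=a_k^2$ for real linear forms $a_k$ with $a_1+a_2+a_3+a_4=0$.
\item[($\beta$)] $q_1=q_2$ and $q_3=q_4$, where $q_1$ and $q_3$ have no common zero.
\end{itemize}
A line satisfying both conditions is counted as type~($\beta$).
\end{ttt}

\begin{lem}\label{beta}
The $x_i$ are pairwise non-proportional, and every double line is of type~$(\beta)$.
\end{lem}

\begin{proof}
For $c>0$, $c\neq1$, we again write $c_\pm:=(1\pm\sqrt c)^2$.

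\step{First step.} Two forms of rank two are not proportional.

Suppose $x_0=cx_1$ has rank two. Some coordinate, say $x_2$, does not vanish at~$p_1$. It has rank two. Otherwise, $x_0$ and $x_1$ would restrict to proportional, unequal, definite forms on a double line, and this fits neither type.

The crossing point $P=U_1\cap\Ub_2$ is a non-real vertex. In (\ref{loc2}), the leading form of $\Lambda$ is $(dx_2-c_+dx_1)(dx_2-c_-dx_1)$, and the right hand side has order at least five. So one of the factors $\Lambda\pm W'$ has the same leading form as~$2\Lambda$. But this factor vanishes on $U_1$ or on $\Ub_2$, while neither $dx_1$ nor $dx_2$ divides that form.

\step{Second step.} Type ($\alpha$) does not occur with all $a_k\neq0$.

Let $x_0=Z^2$ be such a line. By semi-definiteness, $x_k=\tau_k^2+d_k^2Z^2$, where $\tau_k$ is a real linear form restricting to~$a_k$. Write $\sum\tau_k=EZ$. Let $P_k$ be the zero of $a_k$ on $Z=0$, and call it {\em simple\/} if it differs from the other three. If three of the $P_k$ coincided, all four would. If they coincided in two pairs, the line would be of type~($\beta$). So we may assume that $P_3$ and $P_4$ are simple.

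By Lemma~\ref{cross}, a simple point $P_k$ lies on~$\Gamma_{0k}$. The conic $x_0=x_k$ consists of lines through $P_k$, and the function $T$ of \ref{local}.i) is $EZ-\tau_k+O(Z^2)$. Hence $\Gamma_{0k}$ is the line $\tau_k=EZ$, and
$$d_k^2=1-E^2\quad\text{whenever $P_k$ is simple.}$$
We apply Fact~\ref{easy}.a) to the line $\Gamma_{04}$, which misses $P_1$, $P_2$, and~$P_3$.

If $E^2=1$, then $x_3$ is a non-zero square on this line, and so are $x_1$ and~$x_2$. Thus all $d_k$ vanish. Then $\sum\tau_k=\pm Z$ shows that $\Delta'=0$, a contradiction.

If $E^2<1$, then $x_1,x_2,x_3$ are definite and proportional on this line. If $P_1=P_2$, then $x_1$ and $x_2$ are proportional forms of rank two, contrary to the first step. So all $P_k$ are simple. On the affine part $Z=1$ of $\Gamma_{04}$, the three proportional functions then have the same minimum $1-E^2$. They are therefore equal, but $\lambda(1,1,1)\neq0$.

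\step{Third step.} Type ($\alpha$) does not occur with $a_1=0$.

Here, $x_0=Z^2$, $x_1=cZ^2$, and $a_2,a_3,a_4$ are pairwise independent. The forms $x_2,x_3,x_4$ have rank two. Indeed, if one of them were a double line, then $x_0$ and $x_1$ would restrict to it as proportional, unequal, non-zero forms. That line would be of type ($\alpha$) with no vanishing restriction, contrary to the second step.

By (\ref{spm}), $\Delta'=D_+D_-$ for $D_\pm:=D(c_\pm Z^2,x_2,x_3,x_4)$. On a common component of $D_+$ and $D_-$ other than $Z=0$, both $\sqrt{x_0}+\sqrt{x_1}$ and $\sqrt{x_0}-\sqrt{x_1}$ are of the form $\pm\sqrt{x_2}\pm\sqrt{x_3}\pm\sqrt{x_4}$. Adding and subtracting, we see that the component lies in $\Gamma_{0k}$ or $\Gamma_{1k}$ for some $k\geq2$. It is thus a line through $p_k$ on which $x_l$ is a square for $l\geq2$, $l\neq k$. This is impossible, since the line misses~$p_l$.

So $D_+$ and $D_-$ have no common factor except powers of~$Z$. Both have even degree, and their product is minus a square. Hence one of them is the square of a real form $G$, and
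$$(\Lambda-G)(\Lambda+G)=64c_\pm Z^2x_2x_3x_4,\qquad\Lambda=\Lambda(c_\pm Z^2,x_2,x_3,x_4).$$
On $Z=0$, we have $\Lambda=\lambda(a_2^2,a_3^2,a_4^2)=0$ and therefore $G=0$. So $(\Lambda-G)/Z$ is a real cubic dividing $x_2x_3x_4$. But this is a product of quadratic forms irreducible over~$\bbR$.

The last two steps exclude type ($\alpha$), and with it proportional double lines.
\end{proof}

\begin{lem}\label{with}
If one of the $x_i$ is a double line, then Proposition~\ref{veronese} holds.
\end{lem}

\begin{proof}
Let $x_0=Z^2$, and work in the affine plane $Z=1$. By Lemma~\ref{beta}, we may assume that $x_1,x_2$ have the same leading form $q$ and $x_3,x_4$ have the same leading form~$q'$. These two semi-definite forms have no common zero.

\step{First step.} Both $q$ and $q'$ are definite.

Suppose that $q'$ is a square. Then $x_3$ and $x_4$ are polynomials in a single affine coordinate~$X$, without a common root.

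Neither is a double line. For if $x_3$ were the double line $X=X_0$, it would be of type ($\beta$). As $x_0$ and $x_4$ are constant on it, $x_1=x_2$ there. So the affine-linear function $x_1-x_2$ would be a multiple of $X-X_0$. Fix $X$ and let $Y\to\infty$. Then $(\sqrt{x_1}+\sqrt{x_2})^2\to\infty$ and $(\sqrt{x_1}-\sqrt{x_2})^2\to0$. By (\ref{spm}), $\Delta'$ becomes positive unless $\lambda(x_0,x_3,x_4)=0$. Hence this expression vanishes identically, and $x_4$ is a double line, too. By the same reasoning, it is the line $x_1=x_2$. This gives $x_3=x_4$, a contradiction.

By symmetry, $x_1$ and $x_2$ have rank two if $q$ is a square, and they clearly do if $q$ is definite. They have at most one conjugate pair of common affine zeros. We may assume that $x_4$ does not vanish there. Then no common zero of $x_1$ and $x_4$ is a vertex, and all of them are non-real. By Lemma~\ref{cross}, $\Gamma_{14}$ contains $U_1\cap\Ub_4$ but not $U_1\cap U_4$. So it is a real line. The coordinate $X$ is non-constant on it, since $x_1=x_4$ there. By Fact~\ref{easy}.a), $x_3$ is a square on this line. But $x_3$ has two distinct roots.

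\step{Second step.} For $j\in\{1,2\}$ and $k\in\{3,4\}$, the curve $\Gamma_{jk}$ contains a line.

Now $x_j(P)=q(P-p_j)$ and $x_k(P)=q'(P-p_k)$, with $p_1\neq p_2$ and $p_3\neq p_4$. In particular, no affine vertex is real.

Write $x_3-x_4=ZL$. The real linear form $L$ is not a multiple of~$Z$. On the smooth conic $x_4=x_0$, we have $x_3=Z(Z+L)$. This has simple zeros at the two non-real points at infinity, where $x_1\neq0$. By Fact~\ref{easy}.a), $\Gamma_{04}$ is empty. Likewise, $\Gamma_{01}$, $\Gamma_{02}$, and $\Gamma_{03}$ are empty. Consequently, no affine vertex is special.

Lemmas~\ref{cross} and~\ref{vertex}.a) now show that $\Gamma_{jk}$ is non-empty. Suppose it is a smooth conic. Then $p_j\neq p_k$, so $U_j\cap U_k$ is a non-real point on it and not a crossing point of $\{j,k\}$. By Lemmas~\ref{cross} and~\ref{vertex}.b), it is a special vertex, a contradiction.

\step{Third step.} The parallelogram.

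Let $\{j,j'\}=\{1,2\}$ and $\{k,k'\}=\{3,4\}$. On a line in $\Gamma_{jk}$, both $x_{j'}$ and $x_{k'}$ are squares. So the line passes through $p_{j'}$ and~$p_{k'}$. Evaluating $\lambda(1,x_{j'},x_{k'})=0$ at these two points gives
$$q(p_{k'}-p_{j'})=q'(p_{k'}-p_{j'})=1.$$
The system $q=q'=1$ has at most four solutions $\pm\xi,\pm\xi'$. The non-zero vector $p_2-p_1$ is an ordered sum of two of them in two different ways, via $p_3$ and via~$p_4$. Hence $p_1p_3p_2p_4$ is a non-degenerate parallelogram.

Choose coordinates with $p_1=(0,0)$, $p_2=(1,1)$, $p_3=(1,0)$, and $p_4=(0,1)$. Then $q=X^2+\kappa XY+Y^2$ and $q'=X^2+\kappa'XY+Y^2$. On the line $Y=1$ through $p_2$ and $p_4$, we have $x_1=x_3$. That is,
$$X^2+\kappa X+1=(X-1)^2+\kappa'(X-1)+1.$$
So $\kappa'=1$ and $\kappa=-1$, and we have found~$\varphi$.
\end{proof}

\begin{lem}\label{without}
At least one of the $x_i$ is a double line.
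\end{lem}

\begin{proof}
Assume that all $x_i$ have rank two. We use that $W$ has degree eight.

\step{First step.} If $\Gamma_{ik}$ shares a component $C$ with another of the ten curves, then $p_i$, $p_k$, and a third of the five points coincide.

Suppose the other curve is~$\Gamma_{jl}$. Then $x_m(x_m-4x_j)=x_m(x_m-4x_i)=0$ on~$C$. Since $C$ is not mapped to a point, $x_m=0$ on~$C$. Hence $x_i-x_k$ is a multiple of $x_m$, and Fact~\ref{easy}.c) applies.

Suppose the other curve is~$\Gamma_{il}$, so that $x_i=x_k=x_l$ on~$C$. If $C$ is not a real line, then $x_i-x_k$ and $x_i-x_l$ are proportional, and Fact~\ref{easy}.c) applies again. If $C$ is a real line, then $x_l,x_j,x_m$ are not all proportional on it, as $C$ is not mapped to a point. By Fact~\ref{easy}.a), they are squares on~$C$. The zero of $x_l$ on $C$ is then $p_i=p_k=p_l$.

\step{Second step.} No three of the $p_i$ coincide.

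Suppose $p_0=p_1=p_2=P$. By Fact~\ref{easy}.b), $P$ is a vertex. It is the only real vertex, since $p_3,p_4\neq P$. By (\ref{loc2}), $W$ has multiplicity at least four at~$P$. The six curves $\Gamma_{jk}$ with $j\leq2<k$ miss $P$ and, by the first step, have no components in common. So their degrees add up to at most four. One of them, say $\Gamma_{03}$, is therefore empty.

By Lemmas~\ref{cross} and~\ref{vertex}.a), $U_0\cap\Ub_3$ is a special vertex. The third coordinate vanishing there is $x_4$, because $x_1$ and $x_2$ vanish on $U_0$ only at~$P$. So this vertex lies on $\Gamma_{12}$, which consists of lines through~$P$. Hence $U_0\subset\Gamma_{12}$, and $\lambda(0,x_3,x_4)=0$ on~$U_0$. Thus $x_3-x_4$ is a multiple of~$x_0$. Fact~\ref{easy}.c) gives $p_3=P$, a contradiction.

\step{Third step.} Counting degrees.

Now all vertices are non-real, and the ten curves have no components in common. Let $e$ of them be empty, and let there be $n$ conjugate pairs of special vertices. A symbol $(ab;c)$ makes $\Gamma_{ab}$ a conic, and $\{a,b\}$ determines the pair of vertices. Hence
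$$(10-e)+n\leq8,\quad\text{that is,}\quad e\geq n+2.$$
By Lemmas~\ref{cross} and~\ref{vertex}.a), each empty curve is $\Gamma_{ac}$ or $\Gamma_{bc}$ for exactly one symbol $(ab;c)$. So there are at least two symbols for which both these curves are empty.

Let the first be $(01;2)$. Then $\Gamma_{02}$ and $\Gamma_{12}$ are empty, while $\Gamma_{01}$ and $\Gamma_{34}$ are not. For the second symbol $(ab;c)$, the pairs $ac$ and $bc$ are therefore among $03,04,13,14,23,24$. If $c\in\{0,1\}$, then $\{a,b\}=\{3,4\}$, and the vertex lies on $\Gamma_{12}$ or $\Gamma_{02}$, which is impossible. If $c\in\{3,4\}$, then $ab$ is $01$, $02$, or $12$. The first is taken, and the other two give empty curves.

Thus the second symbol is $(34;2)$. The smooth conic $\Gamma_{34}$ is tangent to $U_2$ and $\Ub_2$ at the two vertices with this symbol, so $x_2$ has no other zero on it. But $\Gamma_{34}$ also contains the vertices with symbol $(01;2)$, at which $x_2=0$. This is a contradiction.
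\end{proof}

\section{Accumulating subvarieties}

\begin{defi}
Let $N\subset O$ be a geometrically integral closed subvariety of positive dimension. Let $M\to N$ be a resolution of singularities, with canonical class $K$, and let $H$ be the pull-back of $\calO_{\bP^4}(1)$ to~$M$. The {\em Fujita invariant\/} of $N$ is
$$a(N):=\min\{\,r\in\bbR\mid K+rH\text{ is pseudo-effective}\,\}.$$
It does not depend on~$M$. When positive, it is the exponent of growth that V.~V.~Batyrev and Yu.~I.~Manin~\cite{BM} predict for the points of bounded height on small open subsets of~$N$. We call $N$ {\em accumulating\/} if $N(\bbQ)$ is Zariski dense and $a(N)>1$.
\end{defi}

\begin{theo}\label{main}
{\rm a)} No accumulating curve meets $O^\circ$.

{\rm b)} Exactly fifty accumulating surfaces meet $O^\circ$. Two of them lie over each of the ten copies of $Q$, and have $a=2$. Two lie over each of the fifteen copies of $V$, and have $a=\frac32$.
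\end{theo}

\begin{proof}
The surfaces listed are accumulating and meet $O^\circ$, by \cite[Proposition~5.3.1]{EJ} and Proposition~\ref{new}. Conversely, let $N$ be accumulating and meet~$O^\circ$. Choose a resolution $M$ of $N_\bbR$ of minimal Picard rank. Its real points are dense. The $x_i$ are pairwise distinct sections of $H$ that satisfy the assumptions of Lemma~\ref{norm}.

a) For a curve of genus $g$, we have $a(N)=(2-2g)/\deg H$. So $M=\bP^1_\bbR$ and $\deg H=1$, contrary to Remark~\ref{lines}.

b) The class $H$ is nef and big, and $K+H$ is not nef. By the cone theorem, $K+H$ is negative on some $K$-negative extremal ray of~$M$. The contraction of such a ray over $\bbR$ is of one of the following three kinds \cite[Section~III.2]{Ko}.

\step{First case.} It blows down disjoint $(-1)$-curves.

Then $H$ has degree zero on them, so $M\to N_\bbR$ factors through the blow-down. This contradicts the minimality of~$M$.

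\step{Second case.} It is a conic bundle.

Then $H$ has degree one on the fibres. The fibre through a general real point contradicts Remark~\ref{lines}.

\step{Third case.} $M$ is a del Pezzo surface of Picard rank one over $\bbR$.

Then $-K\equiv a(N)H$ with $a(N)>1$, so $M_\bbC$ has no $(-1)$-curves. Therefore $(M,H)$ is $(\bP^2,\calO(1))$, $(\bP^2,\calO(2))$, or a smooth quadric with its hyperplane class. Remark~\ref{lines} excludes the first possibility. In the other two, Propositions~\ref{veronese} and~\ref{sphere} show that $\pi(N)$ is a copy of $V$ or of~$Q$.
\end{proof}

\begin{rems}
i) The reduction to three model surfaces is standard adjunction theory. For its use in Manin's conjecture, see B.~Lehmann, S.~Tanimoto, and Yu.~Tschinkel~\cite{LTT}.

ii) The proof uses only that the real points of $N$ are dense. So the list stays the same over every number field with a real place.

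iii) The restriction to $O^\circ$ is necessary. By (\ref{spm}),
$$\Delta'(c,a,b,a,b)=c^2(c-4a)^2(c-4b)^2\lambda(c,4a,4b).$$
Hence the preimage of this plane is normalized by a smooth quadric. It has a rational point over $(c,a,b)=(4,7,3)$ and is accumulating.

iv) Any further accumulating subvariety meeting $O^\circ$ must be a threefold, and we do not know whether one exists. E.~O'Dorney \cite[Section~7]{OD} poses a related classification problem on the space of all cubic forms. It concerns a different height and is not addressed here.
\end{rems}

\begin{thebibliography}{LTT}

\bibitem[BM]{BM}
V.~V.~Batyrev and Yu.~I.~Manin, {\em Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. {\bf 286} (1990), 27--43.

\bibitem[EJ]{EJ}
A.-S.~Elsenhans and J.~Jahnel, {\em The discriminant of a cubic surface}, arXiv:1006.0721 (2010). Our numbering refers to this version. See also Geom. Dedicata {\bf 159} (2012), 29--40, and {\em On the arithmetic of the discriminant for cubic surfaces}, J. Ramanujan Math. Soc. {\bf 27} (2012), 355--373.

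\bibitem[Ko]{Ko}
J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[LTT]{LTT}
B.~Lehmann, S.~Tanimoto, and Yu.~Tschinkel, {\em Balanced line bundles on Fano varieties}, J. Reine Angew. Math. {\bf 743} (2018), 91--131.

\bibitem[OD]{OD}
E.~O'Dorney, {\em Van der Waerden's problem for cubic surfaces}, arXiv:2610.37945 (2026).

\bibitem[Sa]{Sa}
T.~Saito, {\em The discriminant and the determinant of a hypersurface of even dimension}, Math. Res. Lett. {\bf 19} (2012), 855--871.

\end{thebibliography}

\end{document}
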